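\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Sscr}{\mathcal{S}}

\title{Faces and Chains for the Traveling Salesman's Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the subtour elimination linear program for the $s$--$t$ path TSP can be decomposed into spanning trees in \emph{layers}: each cut of size $c<2$ is crossed only once by the first $2-c$ fraction of the trees. This theorem is due to Gottschalk and Vygen. Schalekamp, Seb\H{o}, Traub and van Zuylen extended it to chain-points and derived it from the matroid partition theorem. We give a simpler proof of the extended theorem. Each tree is chosen greedily on a face of the spanning tree polytope, and one telescoping sum shows that the choice is right. The argument applies to every point of the polytope and any two chains of vertex sets. It also gives a strongly polynomial algorithm and a linear bound on the number of trees.

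\smallskip
\noindent{\footnotesize {\bf keywords}: path traveling salesman problem (TSP), spanning tree polytope, Gao-tree, greedy algorithm, submodularity}
\end{abstract}

\section{Introduction}

Gottschalk and Vygen~\cite{GV} showed how to write a solution of the subtour elimination linear program for the $s$--$t$ path TSP as an ordered convex combination of spanning trees, in which the early trees have a single edge in every sufficiently small cut. This strengthens a theorem of Gao~\cite{Gao}, which provides one such tree. Their proof exchanges edges between the trees of a given combination. The decomposition underlies the bounds on the integrality gap of Seb\H{o} and van Zuylen~\cite{SvZ} and of Traub and Vygen~\cite{TV}; see~\cite{TVbook} for an account of the subject.

The simplest earlier proof we know is that of Schalekamp, Seb\H{o}, Traub and van Zuylen~\cite{SSTvZ}, whose theorem covers the larger class of \emph{chain-points}. They remove one layer at a time with the fractional matroid partition theorem. To verify its rank condition, they reduce to tight edge sets by a maximality argument. They then determine how a tight vertex set can meet the levels of the chain, construct a suitable tree inside it, and show that different components of a tight edge set do not interfere.

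In this paper we prove their theorem without these steps. A spanning tree crosses a cut once if and only if it is connected on both shores. The shores of our cuts form two chains, and for each shore a chain-point has slack less than $\frac12$ in the corresponding inequality of the spanning tree polytope. Two such slacks add up to less than $1$. Since ranks are integers, submodularity then holds with equality for any two shores, in the matroid of any face containing the point. Consequently one greedy tree of that face serves both chains. We subtract it and repeat, as in the usual proof of Carath\'eodory's theorem. From matroid theory we need only that the rank is submodular and that independent sets extend to bases.

Several ingredients are borrowed. The plan of peeling off Gao-trees comes from~\cite{SSTvZ}, where it is also noted, as a consequence of the main proof, that a Carath\'eodory-type algorithm can be run with Gao-trees. Both~\cite{GV} and~\cite{SSTvZ} use that a single set of slack less than $1$ is connected in some tree of the combination. Passing to the matroid of a face is a standard device; see~\cite{BZ} for a recent use. Our Lemma~\ref{lem:chains} is a matroid form of the classical fact that two flags of subspaces have a common basis, and its proof uses the Schreier--Zassenhaus refinement of one chain by another. We claim no novelty for it; see~\cite{Birkhoff,Herscovici,HH} for two chains in modular and semimodular lattices, and~\cite{ENR,JK} for common bases of families of sets in a matroid. Our contribution is the observation that its hypothesis holds on every face containing a chain-point, and the short proof that results.

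Section~\ref{sec:layers} states the theorem, reduces it to the existence of one tree, and proves the lemma on two chains. Section~\ref{sec:peel} finds the tree and describes the algorithm. First we fix some notation.

Let $G=(V,E)$ be a loopless graph. For $S\subseteq V$, the sets $E(S)$ and $\delta(S)$ consist of the edges with two ends and with exactly one end in $S$, respectively. We write $\delta(v):=\delta(\{v\})$ and $x(X):=\sum_{e\in X}x_e$. A spanning tree is identified with its edge set and with its incidence vector, and $\Sp(G)$ is the convex hull of the spanning trees. For $x\in\Sp(G)$, the \emph{slack} of a nonempty set $S\subseteq V$ is
\[
d_x(S):=|S|-1-x(E(S))\ \ge 0 .
\]
It is an affine function of $x$. A spanning tree $T$ has $d_T(S)=0$ if and only if $(S,T\cap E(S))$ is connected; we then say that $T$ is \emph{connected on $S$}. From $x(E)=|V|-1$ we get
\begin{equation}\label{eq:cut}
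d_x(S)+d_x(V\setminus S)=x(\delta(S))-1\qquad(\emptyset\ne S\subsetneq V).
\end{equation}

\section{Chain-points, Layers and Slacks}\label{sec:layers}

We recall the definitions of~\cite{SSTvZ}. Consider a chain $\emptyset\ne V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k\subsetneq V$. A \emph{Gao-tree} for this chain is a spanning tree $T$ with $|T\cap\delta(V_i)|=1$ for all $i$. A \emph{chain-point} is a vector $x\in\mathbb{R}^E$ such that
\begin{itemize}
\item[(i)] $x\in\Sp(G)$;
\item[(ii)] $x(\delta(V_0))=x(\delta(V_k))=1$, and $x(\delta(V_i))<2$ for $0<i<k$;
\item[(iii)] $\sum_{v\in V_i\setminus V_{i-1}}x(\delta(v))=2\,|V_i\setminus V_{i-1}|$ for $1\le i\le k$.
\end{itemize}
The motivating example is a solution of the subtour elimination linear program, that is, a point $x\in\Sp(G)$ with $x(\delta(v))=1$ at two given vertices $s,t$ and $x(\delta(v))=2$ elsewhere. An, Kleinberg and Shmoys~\cite{AKS} showed that the sets $S$ with $s\in S\subseteq V\setminus\{t\}$ and $x(\delta(S))<2$ form a chain. For this chain, the degree constraints give (ii) and (iii).

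Given a chain-point $x$, list the distinct numbers among the $x(\delta(V_i))$ as
\[
2-\Lambda_1>2-\Lambda_2>\dots>2-\Lambda_\ell=1,
\]
and put $\Lambda_0:=0$ and $\lambda_j:=\Lambda_j-\Lambda_{j-1}>0$. A representation $x=\sum_{j=1}^{\ell}\lambda_jx_j$ is a \emph{layered convex combination} if each $x_j$ is a convex combination of Gao-trees for the subchain $\{V_i: x(\delta(V_i))\le 2-\Lambda_j\}$. Our goal is the main theorem of~\cite{SSTvZ}.

\begin{theorem}\label{thm:layered}
Every chain-point can be written as a layered convex combination.
\end{theorem}

Conditions (ii) and (iii) enter the proof through one fact: the two slacks in~\eqref{eq:cut} are equal.

\begin{lemma}\label{lem:half}
If $x$ is a chain-point, then $2d_x(V_i)=2d_x(V\setminus V_i)=x(\delta(V_i))-1$ for $i=0,\dots,k$.
\end{lemma}

\begin{proof}
Combining \eqref{eq:cut} with $\sum_{v\in V_i}x(\delta(v))=2x(E(V_i))+x(\delta(V_i))$ gives
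\[
d_x(V\setminus V_i)-d_x(V_i)=1+\sum_{v\in V_i}\bigl(x(\delta(v))-2\bigr).
\]
By (iii), this number does not depend on $i$. It is $0$ for $i=0$, since there the two slacks are nonnegative with sum $0$, by (ii) and~\eqref{eq:cut}. So the slacks are equal for all $i$, and \eqref{eq:cut} gives their value.
\end{proof}

The next two statements concern arbitrary points of $\Sp(G)$. By a \emph{double chain} we mean a union of two chains of nonempty subsets of $V$. The first statement is proved in Section~\ref{sec:peel}.

\begin{theorem}\label{thm:tree}
Let $F$ be a face of $\Sp(G)$, let $x\in F$, and let $\Sscr$ be a double chain with $d_x(S)<\frac12$ for all $S\in\Sscr$. Then some spanning tree in $F$ is connected on every $S\in\Sscr$.
\end{theorem}

\begin{corollary}\label{cor:ordered}
Let $x\in\Sp(G)$ and let $\Sscr$ be any double chain. Then $x$ is a convex combination $\sum_{h=1}^m\mu_hT_h$ of spanning trees such that $T_h$ is connected on every $S\in\Sscr$ with
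\begin{equation}\label{eq:tail}
2d_x(S)<\mu_h+\dots+\mu_m .
\end{equation}
\end{corollary}

\begin{proof}
We use induction on the dimension of the smallest face $F$ containing $x$. Discard from $\Sscr$ the sets with $d_x(S)\ge\frac12$, which never satisfy~\eqref{eq:tail}, and take $T_1\in F$ from Theorem~\ref{thm:tree}. If $x=T_1$, we are done. Otherwise let $x'$ be the last point of $F$ on the half-line from $T_1$ through $x$. As $x$ is in the relative interior of $F$, we have $x=\mu_1T_1+(1-\mu_1)x'$ with $0<\mu_1<1$.

The point $x'$ lies in a smaller face, so induction gives $x'=\sum_{h=2}^m\mu'_hT_h$. Put $\mu_h:=(1-\mu_1)\mu'_h$ for $h\ge2$. Since $d_{T_1}(S)=0$, we also have $d_x(S)=(1-\mu_1)d_{x'}(S)$ for all $S\in\Sscr$. Thus for $h\ge2$, condition~\eqref{eq:tail} is just the corresponding condition for $x'$ multiplied by $1-\mu_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
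Apply Corollary~\ref{cor:ordered} to the double chain of all sets $V_i$ and $V\setminus V_i$. By Lemma~\ref{lem:half}, for both of these sets \eqref{eq:tail} reads
\[
\mu_1+\dots+\mu_{h-1}<2-x(\delta(V_i)).
\]
When this holds, $T_h$ is connected on both sets, so $|T_h\cap\delta(V_i)|=1$ by~\eqref{eq:cut}.

It remains to group the trees into layers. Divide $[0,1)$ into consecutive half-open intervals of lengths $\mu_1,\dots,\mu_m$, and let $T(\theta):=T_h$ on the $h$-th interval. We have just seen that $T(\theta)$ has one edge in $\delta(V_i)$ whenever $\theta<2-x(\delta(V_i))$. So for $\theta<\Lambda_j$ it is a Gao-tree for $\{V_i:x(\delta(V_i))\le2-\Lambda_j\}$. Let $x_j$ be the average of $T(\theta)$ over $[\Lambda_{j-1},\Lambda_j)$. Then $x=\sum_j\lambda_jx_j$ is a layered convex combination.
\end{proof}

For Theorem~\ref{thm:tree} we need one lemma about a matroid on $E$ with rank function $r$. Say that a basis $T$ \emph{fills} $X\subseteq E$ if $|T\cap X|=r(X)$. For a single chain, the greedy algorithm finds a basis filling all members: take a basis of the smallest member, extend it to a basis of the next, and so on up to $E$. For two chains we have the following.

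\begin{lemma}\label{lem:chains}
Let $\Ascr$ and $\Bscr$ be chains of subsets of $E$ such that
\begin{equation}\label{eq:mod}
r(A\cup B)+r(A\cap B)\ge r(A)+r(B)\qquad\text{for all }A\in\Ascr,\ B\in\Bscr .
\end{equation}
Then some basis fills every member of $\Ascr\cup\Bscr$.
\end{lemma}

\begin{proof}
Add $\emptyset$ and $E$ to both chains, which preserves~\eqref{eq:mod}, and list $\Ascr$ as $\emptyset=A_0\subsetneq\dots\subsetneq A_q=E$. As $B$ runs through $\Bscr$, the set $A_{i-1}\cup(A_i\cap B)$ grows from $A_{i-1}$ to $A_i$. So these sets, for all $i$ and $B$, form a single chain containing $\Ascr$. Let $T$ be a basis filling all of them. For $B\in\Bscr$ and $1\le i\le q$,
\begin{align*}
|T\cap B\cap(A_i\setminus A_{i-1})|
&= r\bigl(A_{i-1}\cup(A_i\cap B)\bigr)-r(A_{i-1})\\
&\ge r(A_i\cap B)+r(A_{i-1}\cup B)-r(B)-r(A_{i-1})\\
&\ge r(A_i\cap B)-r(A_{i-1}\cap B).
\end{align*}
The first inequality is submodularity for the sets $A_{i-1}\cup(A_i\cap B)$ and $B$, and the second is~\eqref{eq:mod}. Summing over $i$ gives $|T\cap B|\ge r(B)$, so $T$ fills $B$ as well.
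\end{proof}

\section{Peeling off a Tree}\label{sec:peel}

We now prove Theorem~\ref{thm:tree}, which completes the proof of Theorem~\ref{thm:layered}.

Recall that \emph{the spanning trees in a nonempty face $F$ of $\Sp(G)$ are the bases of a matroid on $E$}. To check the exchange axiom, let $T,T'\in F$ be spanning trees and $e\in T\setminus T'$. The path in $T'$ between the ends of $e$ has an edge $f$ joining the two components of $T-e$, and $f\notin T$. Then $T-e+f$ and $T'-f+e$ are spanning trees. Their midpoint $\frac12(T+T')$ lies in the face $F$, so both of them do.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $r$ be the rank function of the matroid of $F$. Since $x$ is a convex combination of its bases, $x(X)\le r(X)$ for all $X\subseteq E$. In particular, for $S\in\Sscr$,
\[
|S|-\tfrac32<x(E(S))\le r(E(S))\le|S|-1 ,
\]
and hence $r(E(S))=|S|-1<x(E(S))+\frac12$. The sets $E(S)$ with $S\in\Sscr$ form two chains, and any two of these sets $A,B$ satisfy
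\[
r(A\cup B)+r(A\cap B)\ \ge\ x(A\cup B)+x(A\cap B)\ =\ x(A)+x(B)\ >\ r(A)+r(B)-1 .
\]
Ranks are integers, so \eqref{eq:mod} holds. Lemma~\ref{lem:chains} gives a spanning tree $T\in F$ with $|T\cap E(S)|=r(E(S))=|S|-1$ for all $S\in\Sscr$.
\end{proof}

We close by recovering the two further conclusions of~\cite{SSTvZ}; nothing above depends on them. First, each round of the induction in Corollary~\ref{cor:ordered} lowers the dimension of the face. If $E_x$ denotes the support of the chain-point $x$, the initial dimension is at most $|E_x|-1$. So \emph{the layered convex combination uses at most $|E_x|$ different trees}.

Second, \emph{it can be found by a combinatorial algorithm in strongly polynomial time}. As suggested in~\cite{SSTvZ}, one can implement each round along the lines of the usual decomposition into spanning trees~\cite[Theorem~51.5]{Schrijver}. Here are the details. We use Edmonds' theorem~\cite{Edmonds} that $\Sp(G)$ is described by $y\ge0$, $y(E)=|V|-1$, and $y(E(S))\le|S|-1$ for nonempty $S\subseteq V$. We also use the standard identity
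\[
2\bigl(a|S|-z(E(S))\bigr)=z(\delta(S))+\sum_{v\in S}\bigl(2a-z(\delta(v))\bigr).
\]
For $z\ge0$, it shows that one minimum cut computation finds the unique smallest minimizer of $a|S|-z(E(S))$ among the sets $S$ containing prescribed vertices. Let $x$ now be the current point, $F$ its smallest face, and $\Sscr$ the sets not yet discarded.

\smallskip
\noindent\emph{The tree.} Call $S$ \emph{tight} if $d_x(S)=0$. A spanning tree lies in $F$ if and only if it is contained in $E_x$ and connected on all tight sets. For each $e\in E_x$, compute the smallest tight set $S_e$ containing both ends of $e$. A tree that is connected on every $S_e$ is connected on every tight set $S$, because the edges $e\in E_x\cap E(S)$ connect $S$ and satisfy $S_e\subseteq S$. So we need a spanning tree $T\subseteq E_x$ with
\[
\sum_{e\in E_x}d_T(S_e)+\sum_{S\in\Sscr}d_T(S)=0 .
\]
Theorem~\ref{thm:tree} says that one exists. The left side is nonnegative and affine in $T$, so a minimum spanning tree computation finds one.

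\smallskip
\noindent\emph{The coefficient.} If $x\ne T$, then $\mu_1$ is the largest $\mu\le\min_{e\in T}x_e$ such that $d_x(S)-\mu\, d_T(S)\ge0$ for all nonempty $S$. We find it by the discrete Newton method. Start with $\mu=\min_{e\in T}x_e$, and minimize $d_x(S)-\mu\,d_T(S)$ by $|V|$ minimum cut computations with $a=1-\mu$ and $z=x-\mu T$. If the minimum is negative and attained at $S$, lower $\mu$ to $d_x(S)/d_T(S)$ and repeat. A set $S'$ with negative value at the new $\mu$ is now better than $S$ and was not before, so $d_T(S')<d_T(S)$. These numbers are integers between $0$ and $|V|-1$, so there are at most $|V|$ iterations.

\smallskip
Finally, the numbers stay of polynomial size for rational input $x$. Let $z=x-\sum_{g<h}\mu_gT_g$ and $a=1-\sum_{g<h}\mu_g$ be what is left before round $h$. Then $\mu_h$ is a coordinate of $z$ or has the form $\bigl(a(|S|-1)-z(E(S))\bigr)/d_{T_h}(S)$. Hence each round multiplies the common denominator of $z$ and $a$ by less than $|V|$.

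\end{document}
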